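\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\vpi}{\varpi}
\newcommand{\af}{\mathrm{af}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\mcr}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\wend}{end}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dn}{down}
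\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\QB}{QB}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title[Motivic quantum $K$-theory Chevalley formulas]{Motivic quantum $K$-theory Chevalley formulas\\ for arbitrary flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Chevalley formula, for every flag manifold $G/P$ and every weight, in a one-parameter deformation of equivariant quantum $K$-theory. The deformation replaces structure sheaves of moduli spaces by logarithmic Hirzebruch classes, and Schubert classes by motivic Segre classes. The formula is subtraction-free for dominant and anti-dominant weights. When the parameter is zero, we determine which terms survive. Thus the cancellation-free formulas of Kouno, Lenart, Naito, and Sagaki are specializations of a single uniform formula. We also deduce a conjecture of Xu.
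\end{abstract}

\maketitle

\section{Introduction}

The small quantum $K$-ring of a projective manifold was constructed by Givental \cite{Gi2} and Lee \cite{Lee} from Euler characteristics on moduli spaces of stable maps. The construction uses the structure sheaves of these spaces. A structure sheaf is the constant term of the Hirzebruch class $\lambda_{-t}\Omega=\sum_p(-t)^p\Omega^p$, and allowing forms of all degrees deforms the theory; see \cite{HK,GY}.

Let $G$ be a simply-connected simple complex group, with Borel subgroup $B$, maximal torus $T$, and Dynkin index set $I$. For $J\subsetneq I$, the ring $QK_T(G/P_J)$ has a basis of opposite Schubert classes $[\cO^w]$, $w\in W^J$. A Chevalley formula expands $[\cO(-\vpi_k)]\star[\cO^w]$ in this basis for $k\notin J$, and these products determine the ring \cite{BCMP1}. Lenart, Naito, and Sagaki \cite{LNS} found such a formula for $G/B$, as a signed sum over the admissible subsets of a chain of roots. Kato's surjection \cite{Ka} carries it to $G/P_J$, but creates cancellations. Kouno, Lenart, Naito, and Sagaki \cite{KLNS} removed these, case by case, for Grassmannians of types $A$ and $C$ and two-step flag manifolds of type $A$. An appendix to their paper states a conjecture of Xu for all flag manifolds of type $A$.

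In this paper, we treat every $G/P_J$, every weight, and an arbitrary value of $t$. We work in a ring $QK^t_T(G/P_J)$ which is $QK_T(G/P_J)$ at $t=0$. Its basis of motivic Segre classes $\cS^w$ deforms the Schubert basis. Each line bundle $\cO(-\lambda)$ has a quantum version $\hO(-\lambda)$, defined by means of the spaces of maps $\bP^1\to G/P_J$. Our main result, Theorem~\ref{thm:main}, is the formula
\begin{equation}\label{eq:main}
\hO(-\lambda)\star\cS^w=\sum_{A\subset[m]}t^{\df(w,A)}\Bigg(\prod_{j\in A}\frac{\epsilon_j(t-1)}{1-t^{\pair{\rho}{\beta_j^\vee}}Q^{[\beta_j^\vee]}}\Bigg)Q^{[\dn(w,A)]}\,\be^{-\wt(w,A)}\,\cS^{\mcr{\wend(w,A)}}.
\end{equation}
The sum runs over \emph{all} subsets of a $(-\lambda)$-chain $(\beta_1,\dots,\beta_m)$, and $\df(w,A)\ge0$ measures the failure of admissibility. For dominant $\lambda$ all the signs $\epsilon_j$ are $+1$, so that the formula is cancellation-free in the variable $t-1$, whatever $J$ is. Theorem~\ref{thm:all} extends it to weights which do not define a line bundle on $G/P_J$; in particular, the hypothesis $k\notin J$ can be dropped.

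At $t=0$ the class $\hO(-\vpi_k)$ is the line bundle itself. The cancellations studied in \cite{KLNS} come from coefficients of \eqref{eq:main} which vanish at $t=0$. Theorem~\ref{thm:zero} locates them uniformly: exactly the \emph{tight} and \emph{reversible} admissible subsets remain. In type $A$ this is the rule conjectured by Xu (Theorem~\ref{thm:xu}).

Our strategy is to show that both sides of \eqref{eq:main} define operators commuting with the affine simple reflections, and that this property determines an operator up to a scalar. On the left side we use rank-one subgroups of the loop group, and on the right side an identity of $2\times2$ matrices. The results of \cite{LNS,Ka} are not used, and the two just quoted are recovered.

We now discuss related work. At $Q=0$, formula \eqref{eq:main} is a Chevalley formula of the kind proved by Mihalcea, Naruse, and Su \cite{MNS2}. At $t=0$, cancellation-free formulas are also known in the cominuscule and minuscule cases \cite{BCMP1,KNS} and for incidence varieties \cite{Xu}. In type $A$, the recent Pieri rule of Fan, Guo, Li, and Xiong \cite{FGLX} covers all partial flag manifolds at $t=0$, in a different form. Buch, Chaput, Mihalcea, and Perrin \cite{BCMP2} have proved geometrically that all structure constants of $QK_T(G/P_J)$ alternate in sign.

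Several ingredients come from elsewhere. The factors in \eqref{eq:main} are those of Ram and Yip \cite{RY} and of the mixed Bruhat operators \cite{BFP}; their degeneration to the quantum Bruhat graph appears in \cite{OrS}. Quantum line bundles are modeled on the shift operators of \cite{IMT}, and their factorization over walls on \cite{OS}. Left Weyl group recursions are used in \cite{MNS1,FGLX} and, for the quantum cohomology of $T^*(G/P_J)$, in \cite{CCCL}. Section~\ref{sec:zero} adapts Deodhar's computation of the parabolic M\"obius function \cite{De}.

One limitation should be noted. For $t\ne0$, the class $\hO(\lambda)$ is a deformation of $[\cO(\lambda)]$. We show that the two are proportional when $\lambda$ is a minuscule fundamental weight, which covers all fundamental weights of type $A$. We do not obtain a formula for undeformed line bundles in general.

\section{Background}

Let $\Delta=\Delta^+\sqcup\Delta^-$ be the root system, $\theta$ the highest root, $\rho$ the half-sum of $\Delta^+$, $\Lambda$ the weight lattice, $Q^\vee$ the coroot lattice, and $W$ the Weyl group. Fix $J\subsetneq I$, and put $K=I\setminus J$ and $X=G/P_J$. The objects $\Delta_J$, $\rho_J$, $Q^\vee_J$, $W_J$ refer to the Levi subgroup, and $\mcr{w}\in W^J$ is the shortest element of $wW_J$. Put $\Lambda_J=\bigoplus_{k\in K}\bZ\vpi_k$. For $\xi=\sum_i\xi_i\alpha_i^\vee$, put
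\[
[\xi]=\sum_{k\in K}\xi_k\alpha_k^\vee,\qquad Q^{[\xi]}=\prod_{k\in K}Q_k^{\xi_k},\qquad \deg Q^{[\xi]}=\pair{2\rho-2\rho_J}{\xi}.
\]
For $\lambda\in\Lambda_J$, the line bundle $\cO(\lambda)$ has weight $-w\lambda$ at $wP_J$. Thus $[\cO^{s_k}]=1-\be^{-\vpi_k}[\cO(-\vpi_k)]$.

\subsection{The quantum Bruhat graph}
The affine Weyl group $W_\af=\{w\tau_\xi\mid w\in W,\ \xi\in Q^\vee\}$ acts on $\Lambda\oplus\bZ\delta$ by $w\tau_\xi\mu=w\mu-\pair{\mu}{\xi}\delta$, fixing $\delta$. Its simple roots are $\alpha_i$, $i\in I$, and $\alpha_0=\delta-\theta$. For $x\in W_\af$ and $i\in I\cup\{0\}$, let $\gamma_i(x)\in\Delta$ be the finite part of $x^{-1}\alpha_i$.

Let $\cW_J=W_\af/(W_J\ltimes Q_J^\vee)$. We write the coset of $x=w\tau_\xi$ as $\bar x=(\mcr w,[\xi])$, call $\mcr w$ its \emph{finite part}, and put $\ell(\bar x)=\ell(\mcr w)+\deg Q^{[\xi]}$. For $J=\emptyset$ this is the semi-infinite length $\ell(x)$ of \cite{Lu}. For $\beta\in\Delta^+$, put
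\[
\sigma_\beta(w\tau_\xi)=\begin{cases}ws_\beta\tau_\xi&\text{if }w\beta>0,\\ ws_\beta\tau_{\xi+\beta^\vee}&\text{if }w\beta<0.\end{cases}
\]
Then $\sigma_\beta^2x=x\tau_{\beta^\vee}$. Also $\sigma_\beta x=s_\gamma x$, where $\gamma$ is the smallest positive affine root with finite part $w\beta$. The quantum Bruhat graph $\QB(W)$ \cite{BFP} has an edge $w\xrightarrow{\beta}ws_\beta$ when $\ell(\sigma_\beta w)=\ell(w)+1$; it is a \emph{quantum} edge if $w\beta<0$. Its paths lift to $W_\af$ through the maps $\sigma_\beta$.

\begin{lem}\label{lem:length}
Let $x,y\in W_\af$.
\begin{enumerate}
\item The difference $\ell(s_i\bar x)-\ell(\bar x)$ is $1$, $0$, or $-1$, according as $\gamma_i(x)$ lies in $\Delta^+\setminus\Delta_J$, $\Delta_J$, or $\Delta^-\setminus\Delta_J$. In the second case $s_i\bar x=\bar x$. In the other two cases we call $i$ an \emph{ascent}, respectively a \emph{descent}, of $\bar x$.
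\item If $\beta\in\Delta^+\setminus\Delta_J$, then $\ell(\overline{\sigma_\beta x})>\ell(\bar x)$.
\item If $\bar x$ and $\bar y$ have different finite parts, then a (possibly empty) sequence of common descents leads to a pair $(\bar x',\bar y')$ such that some descent of $\bar y'$ is not a descent of $\bar x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n_\beta(x)$ be the least integer $n$ with $x(\beta+n\delta)>0$. For $x=w\tau_\xi$ it equals $\pair\beta\xi$ if $w\beta>0$, and $\pair\beta\xi+1$ otherwise. Hence
\begin{equation}\label{eq:length}
\ell(\bar x)=\sum_{\beta\in\Delta^+\setminus\Delta_J}n_\beta(x).
\end{equation}
The reflection $s_i$ changes the sign of $\pm\alpha_i$ only, which gives (1).

For (2), write $\sigma_\beta x=s_\gamma x$ as above and put $\mu=2\rho-2\rho_J$, so that $\pair{x\mu}{\gamma^\vee}>0$. By (1), the change of length is $\sum_\eta\sgn\pair{x\mu}{\eta^\vee}$, summed over the positive roots $\eta$ with $s_\gamma\eta<0$. The involution $\eta\mapsto-s_\gamma\eta$ of this set fixes only $\gamma$. The two coroots in any other orbit add up to a positive multiple of $\gamma^\vee$, so that orbit contributes at least $0$.

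For (3), let $w'$ and $w$ be the finite parts of $\bar x$ and $\bar y$. Take a dominant $\nu\in Q^\vee$ with stabilizer $W_J$. The translation $\tau_{-w\nu}$ has Coxeter length $\pair{2\rho}\nu=\pair\mu\nu$, and it lowers $\ell(\bar y)$ by this amount. So a reduced word for it consists of successive descents of $\bar y$. It lowers $\ell(\bar x)$ by $\pair{\mu}{w'^{-1}w\nu}$, which is smaller because $w'^{-1}w\notin W_J$. We stop before the first letter which is not a common descent.
\end{proof}

\subsection{The quantum alcove model}
We follow \cite{LP,LL}. The hyperplanes $H_{\beta,l}=\{p\mid\pair p{\beta^\vee}=l\}$, for $\beta\in\Delta^+$ and $l\in\bZ$, cut $\Lambda\otimes\bR$ into alcoves. The fundamental one is denoted by $\fa_\circ$. A \emph{chain} $\Gamma$ from $\fa$ to $\fa'$ is the list $H_{\beta_1,l_1},\dots,H_{\beta_m,l_m}$ of hyperplanes crossed by a shortest alcove path. Put $\epsilon_j=1$ if $\pair{\cdot}{\beta_j^\vee}$ increases at the $j$-th crossing, and $\epsilon_j=-1$ otherwise. Let $\hat r_j$ be the reflection in $H_{\beta_j,l_j}$. A \emph{$(-\lambda)$-chain} goes from $\fa_\circ$ to $\fa_\circ+\lambda$.

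For $w\in W$ and any subset $A=\{j_1<\dots<j_s\}$ of $[m]=\{1,\dots,m\}$, put $\hat r_A=\hat r_{j_1}\cdots\hat r_{j_s}$, and define
\begin{gather*}
\wend(w,A)\,\tau_{\dn(w,A)}=\sigma_{\beta_{j_s}}\cdots\sigma_{\beta_{j_1}}(w),\qquad \wt(w,A)=-w\hat r_A(\lambda),\\
\df(w,A)=\tfrac12\big(\ell(\wend(w,A))+2\pair{\rho}{\dn(w,A)}-\ell(w)-|A|\big).
\end{gather*}
By Lemma~\ref{lem:length}(2) for $J=\emptyset$, and by parity, $\df(w,A)$ is a nonnegative integer. It vanishes exactly when $A$ gives a path from $w$ in $\QB(W)$, that is, when $A$ is \emph{$w$-admissible}.

Suppose that $p\in\Lambda_J\otimes\bR$ lies on no $H_{\beta,l}$ with $\beta\notin\Delta_J$, and that $\eta$ is small, regular, and dominant. We call the alcove containing $p+\eta$ a \emph{$J$-alcove}. Examples are the alcoves $\fa_\circ+\lambda$ with $\lambda\in\Lambda_J$. A chain between $J$-alcoves contains no root of $\Delta_J$.

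\begin{lem}\label{lem:fold}
If $\Gamma$ joins two $J$-alcoves and $A\ne\emptyset$, then $\hat r_A\notin W_J$. In particular, $\hat r_A\ne1$ for any chain.
\end{lem}

\begin{proof}
Folding the path at the positions in $A$ gives a path of length $m-|A|$ from $\fa$ to $\hat r_A\fa'$. For $g\in W_J$, all $m$ hyperplanes of $\Gamma$ still separate $\fa$ from $g\fa'$, since $g$ fixes the point $p$ defining $\fa'$.
\end{proof}

\subsection{Motivic Chern classes}
Let a torus $S$ act on a product $Y$ of flag manifolds, possibly including projective spaces. An equivariant map $f:Z\to Y$ from a quasi-projective variety with linearized action has a motivic Chern class $\MC(Z)\in K_S(Y)[t]$ \cite{BSY,AMSS,FRW}. This class is additive in $Z$, so it is defined for constructible sets. It is compatible with products and with push-forward in $Y$, and it equals $f_*\lambda_{-t}\Omega_Z$ if $Z$ is smooth and projective. The class $\bc_Y=\lambda_{-t}\Omega_Y$ is a unit of $K_S(Y)[\![t]\!]$.

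\begin{lem}\label{lem:mc}
\begin{enumerate}
\item $\MC(Z)$ depends only on the class of $Z$ in the non-equivariant Grothendieck group of varieties over $Y$.
\item If $Z$ is the projective coarse space of a smooth proper Deligne--Mumford stack $\cZ$, then $\MC(Z)=f_*\lambda_{-t}\Omega_{\cZ}$. If $Z$ is projective with rational singularities, then $\MC(Z)|_{t=0}=f_*[\cO_Z]$.
\item Let $Y$ be homogeneous under a connected group $H$, and let $H_1,H_2\supset S$ be connected subgroups whose Lie algebras span that of $H$. If $Z_a\to Y\times Y_a$ is $H_a$-equivariant for $a=1,2$, then $\MC(Z_1\times_YZ_2)=\bc_Y^{-1}\MC(Z_1)\MC(Z_2)$ on $Y\times Y_1\times Y_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a subscript $N$ denote the bundle associated with the standard $S$-torsor over $U_N=(\bP^N)^{\dim S}$. The non-equivariant class of $Z_N\to Y_N$ is $\bc_{U_N}$ times the image of $\MC(Z)$. This is clear for smooth projective $Z$, and follows in general by additivity. These images determine $\MC(Z)$, as $K_S(Y)$ is free over $R(S)$. The torsor is trivial over each cell of $U_N$, which gives (1).

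We are also reduced to the non-equivariant case of (2). There $\MC(Z)$ is the class of the graded pieces of the Du Bois complex \cite{BSY}. For quotient singularities these are the sheaves of invariant forms \cite[\S5]{DB}, and for rational singularities the zeroth piece is $\cO_Z$ \cite{Ko}.

For (3) (cf.\ \cite{Sch}), equivariant completion and resolution allow us to assume that $Z_1$ and $Z_2$ are smooth and projective. The hypothesis makes their maps to $Y$ transverse. So the fiber product is smooth and Tor-independent, with cotangent class $\Omega_{Z_1}+\Omega_{Z_2}-\Omega_Y$.
\end{proof}

Let $L$ be a connected reductive group with maximal torus $S$ and opposite Borel subgroups $B_L,B_L^-$. Let $O_1,\dots,O_n$ be flag manifolds of $L$. Given an $L$-equivariant map $Z\to O_1\times\dots\times O_n\times Y'$ and an $L$-equivariant line bundle $\cL$ on $Y'$, put
\[
\langle Z,\cL\rangle(a_1,\dots,a_{n-1})=\bc_{O_n}^{-1}\,(\mathrm{pr}_n)_*\big(\MC(Z)\cdot(a_1\boxtimes\dots\boxtimes a_{n-1}\boxtimes1\boxtimes\cL)\big).
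\]
We omit $\cL$ when it is trivial. For a $B_L^-$-orbit $C\subset O$, put $\cI^C=\MC(C)/\bc_O$. Let $\{\cS^{C'}\}$ be dual, for the Euler pairing, to the classes $\MC(C')$ of the $B_L$-orbits. By Lemma~\ref{lem:mc}(2), these families specialize at $t=0$ to the boundary ideal sheaves and the structure sheaves of the opposite Schubert varieties. So both are bases of $K_S(O)[\![t]\!]$. We shall use three properties.
\begin{enumerate}
\item[(P1)] The operation $\langle Z,\cL\rangle$ commutes with the left action of the Weyl group of $L$.
\item[(P2)] A fiber product which glues an output to an input gives the composite operation.
\item[(P3)] For $n=2$, we have $\langle Z,\cL\rangle(\cI^C)=\sum_{C'}\chi_S\big(\MC(Z|_{C\times C'})\cdot\cL\big)\,\cS^{C'}$.
\end{enumerate}
The first holds because $\MC(Z)$ comes from $L$-equivariant classes. The others follow from Lemma~\ref{lem:mc}(3); for (P3), take $H=L\times L$, $H_1$ the diagonal, and $H_2=B_L^-\times B_L$.

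On $X$ we write $\cI^w$ and $\cS^w$ for the classes attached to the cells through $wP_J$. The $\cS^w$ are the motivic Segre classes \cite{AMSS,MNS1}. We have $\cS^w|_{t=0}=[\cO^w]$ and $1=\sum_{w\in W^J}t^{\ell(w)}\cS^w$.

\subsection{The quantum $K$-theory of flag manifolds and its deformation}
Put $V=K_T(X)[\![t,Q_k\mid k\in K]\!]$, and call the elements of $\bZ[\![t,Q_k\mid k\in K]\!]$ \emph{scalars}. On the smooth stack $\overline{\mathcal M}_{0,3}(X,d)$, let $D_a$ be the divisor on which a node separates the $a$-th marking from the other two. Define
\[
a\circ b=\bc_X^{-1}\sum_dQ^d\,(\ev_3)_*\Big(\ev_1^*a\cdot\ev_2^*b\cdot\lambda_{-t}\Omega\big(\log(D_1+D_2+D_3)\big)\cdot\cO(-D_3)\Big).
\]
At $t=0$ this is the product of $QK_T(X)$, by \cite[Remark~5.3]{BM}; see also \cite[Proposition~2.2]{BCMP2}.

Let $\Mor_d$ be the variety of maps $f:\bP^1\to X$ of degree $d$. It maps to $X^2$ by $(f(0),f(\infty))$. Pl\"ucker coordinates map it to $\bP_d=\prod_{k\in K}\bP(V(\vpi_k)\otimes\bC[z]_{\le d_k})$. For $\lambda\in\Lambda_J$, let $\cO(\lambda)$ also denote the line bundle on $\bP_d$ of multidegree $(\pair\lambda{\alpha_k^\vee})_k$. Put
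\[
F_\lambda=\sum_dQ^d\langle\Mor_d,\cO(\lambda)\rangle:V\to V.
\]
Modulo $Q$, this is multiplication by $[\cO(\lambda)]$. The following proposition is proved in Appendix~\ref{app:ring}.

\begin{prop}\label{prop:ring}
\begin{enumerate}
\item The element $\kappa=1\circ1$ is an invertible scalar. The product $a\star b=\kappa^{-1}a\circ b$ is commutative and associative, with unit $1$.
\item The operator $F_\lambda F_0^{-1}$ is $\star$-multiplication by an invertible scalar multiple of $F_\lambda(1)$.
\item If $\cO(\lambda)$ is ample, every linear operator commuting with $F_\lambda F_0^{-1}$ is a $\star$-multiplication.
\end{enumerate}
\end{prop}

\begin{dfn}
We put $QK_T^t(X)=(V,\star)$. The \emph{quantum line bundle} $\hO(\lambda)$ is the scalar multiple of $F_\lambda(1)$ for which the coefficient of $\be^{-\lambda}\cS^e$ in $\hO(\lambda)\star\cS^e$ is $1$, as it is for $[\cO(\lambda)]\cdot\cS^e$.
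\end{dfn}

\section{Chevalley formulas for an arbitrary parameter}

\subsection{The Chevalley formula}

\begin{thm}\label{thm:main}
Let $G$ be of any type, and let $J\subsetneq I$, $\lambda\in\Lambda_J$, and $w\in W^J$. For every $(-\lambda)$-chain, formula \eqref{eq:main} holds in $QK_T^t(G/P_J)$.
\end{thm}

\begin{rema}
If $\lambda$ is dominant, every summand is $\be^\mu\cS^{w'}$ times a series in $Q$ with coefficients in $\bZ_{\ge0}[t-1]$. If $\lambda$ is anti-dominant, these coefficients lie in $\bZ_{\ge0}[t,1-t]$. By Proposition~\ref{prop:ring}(3), the formula determines the whole ring.
\end{rema}

\begin{exa}
Let $X=\bP^2$, $\lambda=\vpi_1$, and $w=s_1$. The chain is $(H_{\theta,1},H_{\alpha_1,1})$. All four subsets are admissible, and have $\wt(w,A)=-s_1\vpi_1$:
\[
\begin{array}{|c|cccc|}\hline
A&\emptyset&\{1\}&\{2\}&\{1,2\}\\ \hline
\wend(w,A)&s_1&s_2s_1&e&s_2\\
\dn(w,A)&0&0&\alpha_1^\vee&\alpha_1^\vee\\ \hline
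\end{array}
\]
Adding the last two terms of \eqref{eq:main}, we get
\[
\hO(-\vpi_1)\star\cS^{s_1}=\be^{s_1\vpi_1}\Big(\cS^{s_1}+\frac{t-1}{1-t^2Q_1}\cS^{s_2s_1}+\frac{t(t-1)Q_1}{1-t^2Q_1}\cS^e\Big).
\]
The last coefficient vanishes at $t=0$. This is the simplest of the cancellations in \cite{KLNS}.
\end{exa}

\subsection{Proof of the Chevalley formula: Part 1}
Put $R=\bZ[\Lambda\oplus\bZ\delta][\![t]\!]$ and $q=\be^\delta$. Let $M_J$ consist of the formal sums $\sum_{x\in\cW_J}c_x\cS^x$, with $c_x\in R$ and with exponents of $Q$ bounded below, where $\cS^{(w,\xi)}=Q^\xi\cS^w$. In this subsection $x,y$ denote elements of $\cW_J$. For $i\in I\cup\{0\}$, write $u=\be^{\alpha_i}$. We let $s_i$ act semilinearly on $M_J$ by $s_i\cS^x=\cS^x$ if $s_ix=x$, and otherwise by
\begin{equation}\label{eq:si}
(1-tu)\,s_i\cS^x=\begin{cases}(1-t)\cS^x+t(1-u)\cS^{s_ix}&\text{if $i$ is an ascent of $x$},\\ (1-t)u\,\cS^x+(1-u)\cS^{s_ix}&\text{if $i$ is a descent of $x$}.\end{cases}
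\end{equation}
This is the Weyl group action on the Segre classes of $\bP^1$. Indeed, let $x_-,x_+$ be its fixed points, with cotangent weights $\alpha_i,-\alpha_i$. Then $\cS^{x_+}=[\cO_{x_+}]/\bc_{\bP^1}$ and $\cS^{x_-}=1-t\cS^{x_+}$, and \eqref{eq:si} is checked at the two fixed points.

We say that a continuous $R$-linear operator $\phi$ on $M_J$ has \emph{type $\lambda$} if it commutes with every $s_i$, satisfies $\phi Q^\xi=q^{-\pair\lambda\xi}Q^\xi\phi$, and each $\phi\cS^w$, $w\in W^J$, involves only nonnegative powers of $Q$. Write $\phi(x,y)$ for the coefficient of $\cS^y$ in $\phi\cS^x$.

\begin{lem}\label{lem:rigid}
An operator of type $0$ is multiplication by an element of $\bZ[q^{\pm1}][\![t,Q]\!]$.
\end{lem}

\begin{proof}
Let $n_0$ be the least value of $\ell(y)-\ell(x)$ with $\phi(x,y)\ne0$. Take any pair with $\ell(y)-\ell(x)=n_0$, and a descent $i$ of $y$. Compare the coefficients of $\cS^{s_iy}$ in $s_i\phi\cS^x=\phi s_i\cS^x$. By the minimality of $n_0$, we find that $s_i(\phi(x,y))$ equals $\phi(s_ix,s_iy)$ if $i$ is a descent of $x$, and equals $0$ otherwise. By Lemma~\ref{lem:length}(3), every such pair with $\phi(x,y)\neq0$ has equal finite parts, say $\cS^y=Q^\eta\cS^x$.

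Fix $\eta$ with $\deg Q^\eta=n_0$, and let $f(x)$ be the coefficient of $Q^\eta\cS^x$ in $\phi\cS^x$. We have shown that $f(s_ix)=s_if(x)$ when $s_ix\ne x$. When $s_ix=x$, this follows by comparing the coefficients of $Q^\eta\cS^x$. Thus $f$ is $W_\af$-equivariant. As $\phi$ commutes with $Q$, the value $f(e)$ is fixed by all translations $\tau_\xi$. These send $\be^\mu$ to $q^{-\pair\mu\xi}\be^\mu$, so $f(e)\in\bZ[q^{\pm1}][\![t]\!]$ and $f$ is constant. Subtracting $f(e)Q^\eta$ from $\phi$ for each of the finitely many $\eta$ increases $n_0$. Iterating proves the lemma.
\end{proof}

\begin{lem}\label{lem:geom}
For $\lambda\in\Lambda_J$, the operator $F_{-\lambda}F_0^{-1}$ is the specialization at $q=1$ of an operator of type $\lambda$ which has an inverse of type $-\lambda$.
\end{lem}

\begin{proof}
Let $\widehat T=T\times\bC^*$ act on $V(\vpi_k)[z^{\pm1}]$, with $z$ of weight $-\delta$. Let $\cZ\subset\prod_{k\in K}\bP(V(\vpi_k)[z^{\pm1}])$ consist of the tuples $p=([p_k])$ whose values at every $z\in\bC^*$ are nonzero and define a point of $X$. The group $G(\bC[z^{\pm1}])$ preserves $\cZ$. A point of $\cZ$ amounts to a map $f\in\Mor_d$, for some $d$, together with the lowest exponents $\xi_k$ of $z$ in the $p_k$. Put $x(p)=(w,\xi)$ if $f(0)\in B^-wP_J/P_J$, and $y(p)=(w',\xi+d)$ if $f(\infty)\in Bw'P_J/P_J$. Let $\cZ_{x,y}$ be the set where $x(p)=x$ and $y(p)=y$.

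Let $M'_J$ be a second copy of $M_J$, with basis $\cI^x$. Define $\widehat F_\lambda:M_J'\to M_J$ by
\[
\widehat F_\lambda\cI^x=\sum_y\chi_{\widehat T}\big(\MC(\cZ_{x,y})\cdot\cO(\lambda)\big)\cS^y .
\]
By (P3) it specializes to $F_\lambda$. Modulo $Q$ it is triangular with monomials on the diagonal, so it is invertible. Multiplying $p_k$ by $z^{\xi_k}$ shows that $\widehat F_\lambda Q^\xi=q^{\pair\lambda\xi}Q^\xi\widehat F_\lambda$. It remains to find actions of the $s_i$ on $M_J'$ which every $\widehat F_\lambda$ intertwines with \eqref{eq:si}.

Fix $i$. Let $L$ be the reductive group generated by $\widehat T$ and the root subgroups for $\pm\alpha_i$. Let $v_x$ be the tuple of extremal vectors of weights $x\vpi_k$, and put $O_x=L\cdot[v_x]$. This orbit is a point if $s_ix=x$, and otherwise is a $\bP^1$ with fixed points $[v_x]$ and $[v_{s_ix}]$. We identify the span of $\cI^x,\cI^{s_ix}$, and also that of $\cS^x,\cS^{s_ix}$, with $K_{\widehat T}(O_x)[\![t]\!]$. This defines $s_i$ on $M_J'$, and gives \eqref{eq:si} on $M_J$.

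Since $G\to X$ is smooth, $x(p)=x$ holds exactly when $p$ lies in the orbit of $v_x$ under the Iwahori subgroup $\{g\in G(\bC[\![z]\!])\mid g(0)\in B^-\}$, up to multiplying each $p_k$ by a unit of $\bC[\![z]\!]$. Hence $x(p)\in\{x,s_ix\}$ holds exactly when $p\in ULv_x$ up to such units. Here $U$ is the pro-unipotent radical of the minimal parahoric subgroup with Levi factor $L$. This condition is $L$-invariant. Both $U$ and $z$ lower weights by negative roots outside $\bZ\alpha_i$. So keeping only the components of $p_k$ with weights in $x\vpi_k+\bZ\alpha_i$ gives an $L$-equivariant map to $O_x$. The value of $x(p)$ records the $B_L^-$-orbit of the image.

The same argument at $z=\infty$ applies to $y(p)$, with $B_L$ in place of $B_L^-$. Therefore the union $Z$ of the sets $\cZ_{x',y'}$, for $x'\in\{x,s_ix\}$ and $y'\in\{y,s_iy\}$, is an $L$-stable constructible subset of a finite-dimensional product of projective spaces. It maps equivariantly to $O_x\times O_y$. By (P3), the corresponding block of $\widehat F_\lambda$ is $\langle Z,\cO(\lambda)\rangle$. By (P1), this block commutes with $s_i$.
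\end{proof}

\subsection{Proof of the Chevalley formula: Part 2}
We now work in $M_\emptyset$, so that $x\in W_\af$. In intermediate steps we allow real exponents of $\be$, and adjoin $v^{\pm1}$ with $v^2=t$. Define
\[
\sE^p\cS^x=\be^{xp}\cS^x,\qquad \sQ_\beta\cS^x=t^{(\ell(\sigma_\beta x)-\ell(x)-1)/2}\cS^{\sigma_\beta x},\qquad \sR^\epsilon_\beta=1+\frac{\epsilon(t-1)\sQ_\beta}{1-t\sQ_\beta^2}.
\]
Note that $t\sQ_\beta^2=t^{\pair\rho{\beta^\vee}}Q^{\beta^\vee}$. Put $\sR^\epsilon_{\beta,l}=\sE^{-p}\sR^\epsilon_\beta\sE^p$ for $p\in H_{\beta,l}$. If $\sigma_\beta x=s_\gamma x$, then $xp-\sigma_\beta(x)p=l\gamma$. So this operator is independent of $p$, has entries in $R$, and commutes with $Q$. For a chain $\Gamma$, put $\sR_\Gamma=\sR^{\epsilon_m}_{\beta_m,l_m}\cdots\sR^{\epsilon_1}_{\beta_1,l_1}$. For a $(-\lambda)$-chain, put $\sC_\lambda=\sE^\lambda\sR_\Gamma$.

Let $\pi\cS^x=\cS^{\bar x}$. This map is defined on the submodule $M_\emptyset^{\mathrm{pol}}$ of sums in which each power of $t$ involves finitely many $x$, and the operators above preserve this submodule. By \eqref{eq:si}, $\pi$ commutes with every $s_i$. Expanding the product $\sR_\Gamma$, we see that
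\begin{equation}\label{eq:expand}
\text{the right side of \eqref{eq:main} equals $\pi\sC_\lambda\cS^w$ at $q=1$.}
\end{equation}

Put $\sn_x=v^{\ell(x)}\cS^x$. For an alcove $\fa$, let $k(x)$ be the integer part of $\pair{xp'}{\alpha_i^\vee}$ for $p'\in\fa$. Define a semilinear operator by
\[
s_i^\fa\,\sn_x=\frac{(1-t)u^{-k(x)}\sn_x+v(1-u)\sn_{s_ix}}{1-tu}.
\]
Then $s_i^{\fa_\circ}=s_i$. Conjugating to $\sE^ps_i^\fa\sE^{-p}$ replaces the exponent $-k(x)$ by
\begin{equation}\label{eq:f}
f(x)=\pair{xp}{\alpha_i^\vee}-k(x).
\end{equation}
In particular, $\sE^\lambda s_i^{\fa_\circ+\lambda}=s_i\sE^\lambda$.

\begin{lem}\label{lem:wall}
If $\Gamma$ is a chain from $\fa$ to $\fa'$, then $\sR_\Gamma s_i^\fa=s_i^{\fa'}\sR_\Gamma$ for all $i$.
\end{lem}

\begin{proof}
It suffices to treat one wall $H_{\beta,l}$. The product $\sR_{\beta,l}^+\sR_{\beta,l}^-$ is a series in $q,t,Q$, and commutes with every $s_i^\fa$. So we may assume that $\epsilon=1$. Conjugate by $\sE^p$, for a generic point $p$ of the wall. With $\sigma\sn_x=\sn_{\sigma_\beta x}$ and $h=v-v^{-1}$, the wall operator becomes $1+h\sigma/(1-\sigma^2)$.

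Consider first the $x$ with $\gamma_i(x)\ne\pm\beta$. For both alcoves, $f(x)$ is the fractional part of $\pair{xp}{\alpha_i^\vee}$, and $f(\sigma_\beta x)=f(x)$. Also $s_i\sigma_\beta x=\sigma_\beta s_ix$, because $s_i$ permutes the positive roots other than $\alpha_i$. So on the span of these $\sn_x$ the two conjugated reflections agree and commute with $\sigma$.

The other elements come in pairs $x$, $s_ix=\sigma_\beta x$, with $\gamma_i(x)=\beta$. The values of $f$ on such a pair are $(1,0)$ for $\fa$, and $(0,1)$ for $\fa'$. Put $\varsigma=\sigma^2$. In the basis $(\sn_x,\sn_{s_ix})$, after removing common factors, the assertion is
\[
\begin{pmatrix}1-\varsigma&h\varsigma\\h&1-\varsigma\end{pmatrix}\begin{pmatrix}-hu&1-u\\1-u&-h\end{pmatrix}=\begin{pmatrix}-h&1-u\\1-u&-hu\end{pmatrix}\begin{pmatrix}1-\varsigma&h\varsigma\\h&1-\varsigma\end{pmatrix}.
\]
Both sides have diagonal entries $h(\varsigma-u)$, upper right entry $(1-\varsigma)(1-u)-h^2\varsigma$, and lower left entry $(1-\varsigma)(1-u)-h^2u$.
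\end{proof}

\begin{lem}\label{lem:descend}
The operator $\sR_\Gamma$ depends only on the endpoints of $\Gamma$. If these are $J$-alcoves, then $\pi\sR_\Gamma\cS^x$ depends only on $\bar x$.
\end{lem}

\begin{proof}
Let $\Gamma,\Gamma'$ go from $\fa$ to $\fa'$, and let $\Gamma_0$ go from $\fa_\circ$ to $\fa$. By Lemma~\ref{lem:wall}, the operator $\sR_{\Gamma_0}^{-1}\sR_{\Gamma'}^{-1}\sR_\Gamma\sR_{\Gamma_0}$ has type $0$. By Lemma~\ref{lem:rigid}, $\sR_\Gamma=c\,\sR_{\Gamma'}$ with $c\in\bZ[q^{\pm1}][\![t,Q]\!]$. A subset contributes a multiple of $\cS^e$ with trivial $T$-character to $\sR_\Gamma\cS^e$ only if $\hat r_A=1$, that is, only if $A=\emptyset$. The same holds for $\Gamma'$, so $c=1$.

Now let $\fa,\fa'$ be $J$-alcoves and $j\in J$. A shortest path from $s_j\fa$ to $\fa'$ may cross $H_{\alpha_j,0}$ first or last. Hence $\sR_\Gamma\sR^+_{\alpha_j}=\sR^+_{\alpha_j}\sR_{s_j\Gamma}$. We have $\sQ_{\alpha_j}\cS^x=\cS^{\sigma_{\alpha_j}x}$, and
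\begin{equation}\label{eq:simple}
\sR^+_{\alpha_j}=(1-\sQ_{\alpha_j})\,\frac{1+t\sQ_{\alpha_j}}{1-t\sQ_{\alpha_j}^2},
\end{equation}
where the fraction is invertible on $M_\emptyset^{\mathrm{pol}}$. Since $\pi(1-\sQ_{\alpha_j})=0$, we get $\pi\sR_\Gamma(1-\sQ_{\alpha_j})=0$. Finally, the maps $\sigma_{\alpha_j}$, $j\in J$, generate a group acting transitively on each coset $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:descend}, $\pi\sC_\lambda=\overline\sC_\lambda\pi$ for an operator $\overline\sC_\lambda$ on $M_J$. By Lemma~\ref{lem:wall}, it has type $\lambda$. Lemmas~\ref{lem:rigid} and~\ref{lem:geom} show that, at $q=1$, it is a scalar multiple of $F_{-\lambda}F_0^{-1}$. By Proposition~\ref{prop:ring}(2), it is then a scalar multiple of multiplication by $\hO(-\lambda)$.

A subset $A$ contributes to the coefficient of $\be^\lambda\cS^e$ in $\overline\sC_\lambda\cS^e$ only if $\hat r_A$ fixes $\lambda$ and has linear part in $W_J$. Then $\hat r_A\in W_J$, so $A=\emptyset$ by Lemma~\ref{lem:fold}. Thus the scalar is $1$, and \eqref{eq:expand} finishes the proof.
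\end{proof}

\subsection{Line bundles and arbitrary weights}
In this subsection $q=1$. A $(-\vpi_i)$-chain consists of the $H_{\beta,l}$ with $1\le l\le\pair{\vpi_i}{\beta^\vee}$. Among these, $H_{\alpha_i,1}$ is the only wall of $\fa_\circ+\vpi_i$. So it comes last, and no other root of the chain is simple. Put $W_J(t)=\sum_{w\in W_J}t^{\ell(w)}$, so that $\pi(1)=W_J(t)$.

\begin{prop}\label{prop:honest}
\begin{enumerate}
\item If $\lambda,\mu\in\Lambda_J$ are dominant, then $\hO(-\lambda-\mu)=\hO(-\lambda)\star\hO(-\mu)$.
\item For $k\in K$, we have $\hO(-\vpi_k)|_{t=0}=[\cO(-\vpi_k)]$.
\item If $k\in K$ and $\vpi_k$ is minuscule, then
\[
\hO(\vpi_k)=[\cO(\vpi_k)]\prod_{\pair{\vpi_k}{\beta^\vee}=1}\frac{1-t^{\pair\rho{\beta^\vee}+1}Q^{[\beta^\vee]}}{1-t^{\pair\rho{\beta^\vee}}Q^{[\beta^\vee]}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Concatenating chains gives $\sC_{\lambda+\mu}=\sC_\mu\sC_\lambda$, which proves (1). At $t=0$ we have $\cS^e=1$, and all edges leaving $e$ have simple labels. So \eqref{eq:main} gives $\hO(-\vpi_k)=\be^{\vpi_k}(1-[\cO^{s_k}])$, which is (2).

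In (3), the chain consists of the hyperplanes $H_{\beta,0}$ for the indicated $\beta$, with signs $-1$. For $g\in W$, put $\iota_g=\sum_{w\in W}v^{\ell(wg)}\sn_w$, so that $\iota_e=1$. Consider a step from $g\fa_\circ$ to $gs_i\fa_\circ$, with $\beta=g\alpha_i>0$. For $w\beta>0$, and with $\varsigma=t\sQ_\beta^2$, we compute
\[
\sR_\beta^-(\sn_w+v\sn_{ws_\beta})=\frac{1-t\varsigma}{1-\varsigma}(\sn_w+v^{-1}\sn_{ws_\beta}).
\]
Hence $\sR^-_\beta\iota_g=v^{-1}\frac{1-t\varsigma}{1-\varsigma}\iota_{gs_i}$. So $\hO(\vpi_k)=W_J(t)^{-1}\pi\sC_{-\vpi_k}(1)$ is the displayed product times a class independent of $Q$. Setting $Q=0$ identifies this class.
\end{proof}

Put $\Phi_J=W_J(t)^{-1}\pi$. At $t=0$ this is Kato's map, that is, push-forward followed by setting $Q_j=1$ for $j\in J$.

\begin{thm}\label{thm:all}
Let $\lambda\in\Lambda$ be arbitrary. Then \eqref{eq:main} holds in $QK_T^t(G/P_J)$ with $\hO(-\lambda)$ replaced by $\Phi_J\big(\hO_{G/B}(-\lambda)\big)$.
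\end{thm}

\begin{rema}
For $j\in J$ and $\lambda=-\vpi_j$, all terms are positive at $t=0$. If $\vpi_j$ is minuscule, the class being multiplied at $t=0$ is the homogeneous vector bundle obtained by pushing forward $\cO_{G/B}(\vpi_j)$; this follows from Proposition~\ref{prop:honest}(3).
\end{rema}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:main} for $G/B$, the operators $\sC_\lambda$ commute. If $\beta$ is not simple, then $\sQ_\beta^2\equiv0$ modulo $t$, so $\sR_\beta^+$ is invertible on $M_\emptyset^{\mathrm{pol}}$. By \eqref{eq:simple} and the description of a $(-\vpi_j)$-chain, $\sC_{\vpi_j}$ and $1-\sQ_{\alpha_j}$ have the same image in $M_\emptyset^{\mathrm{pol}}$. This image is therefore stable under $\sC_\lambda$, and $\pi$ kills it if $j\in J$.

As in Lemma~\ref{lem:descend}, it follows that $\pi\sC_\lambda=\overline\sC_\lambda\pi$ for every $\lambda\in\Lambda$. The operators $\overline\sC_\lambda$ commute with each other. By Theorem~\ref{thm:main} and Proposition~\ref{prop:ring}(3), each $\overline\sC_\lambda$ is multiplication by $\overline\sC_\lambda(1)=\Phi_J(\sC_\lambda1)$. Now apply \eqref{eq:expand}.
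\end{proof}

\section{Cancellation-free Chevalley formulas at $t=0$}\label{sec:zero}

Let $t=0$, and let $\lambda\in\Lambda_J$ be dominant. Choose $p_0$ in the relative interior of the face $\overline{\fa_\circ}\cap(\Lambda_J\otimes\bR)$. Let $p_1,\dots,p_r$ be the successive points where the segment from $p_0$ to $p_0+\lambda$ meets some $H_{\beta,l}$ with $\beta\notin\Delta_J$. Put
\[
\Psi_a=\{\beta\in\Delta^+\setminus\Delta_J\mid\pair{p_a}{\beta^\vee}\in\bZ\}.
\]
Fix a small generic dominant $\eta$, and order $\Psi_a$ by decreasing values of $\pair\eta{\beta^\vee}/\pair\lambda{\beta^\vee}$. Translating the segment by $\eta$ gives a $(-\lambda)$-chain $\Gamma$ with roots $\Psi_1,\dots,\Psi_r$ in this order. Translating by $-\eta$ instead reverses each $\Psi_a$. The path of an admissible subset $A$ splits into pieces $\Pi_1,\dots,\Pi_r$, where $\Pi_a$ has labels in $\Psi_a$.

\begin{dfn}
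Let $w\in W^J$. A $w$-admissible subset $A$ is \emph{tight} if
\[
|A|=\ell(\mcr{\wend(w,A)})+\deg Q^{[\dn(w,A)]}-\ell(w).
\]
It is \emph{reversible} if, for each $a$, some path in $\QB(W)$ has its labels in $\Psi_a$ in the reverse order, and has the same endpoints as $\Pi_a$ and the same sum of coroots over its quantum edges.
\end{dfn}

By Lemma~\ref{lem:length}(2), $A$ is tight exactly when every step raises $\ell(\bar x)$ by one.

\begin{thm}\label{thm:zero}
For $w\in W^J$, the following cancellation-free formula holds in $QK_T(G/P_J)$:
\[
\Big(\prod_{k\in K}[\cO(-\vpi_k)]^{\star\pair\lambda{\alpha_k^\vee}}\Big)\star[\cO^w]=\sum_A(-1)^{|A|}Q^{[\dn(w,A)]}\be^{-\wt(w,A)}[\cO^{\mcr{\wend(w,A)}}].
\]
Here $A$ runs over the tight reversible $w$-admissible subsets of $\Gamma$.
\end{thm}

\begin{exa}
Take the example in \cite[\S3.2]{KLNS}, where $G$ has type $C_3$, $K=\{2\}$, $\lambda=\vpi_2$, and $w=s_2s_3s_2$. The chain used there has two pieces, in positions $\{1\}$ and $\{2,\dots,8\}$. Of the sixteen admissible subsets with a quantum step, six are tight:
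\[
\{1,7\},\quad\{5,7\},\quad\{1,4,7\},\quad\{4,6,7\},\quad\{1,4,7,8\},\quad\{4,6,7,8\}.
\]
Only $\{1,7\}$ and $\{1,4,7\}$ are reversible. They give the quantum terms $\be^{w\vpi_2}Q_2([\cO^e]-[\cO^{s_2}])$ found there.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Tightness determines the sign of a term from its Schubert class and its degree, so no cancellation occurs. By Proposition~\ref{prop:honest}, the left side is $\pi\sC_\lambda\cS^w$ at $t=0$, $q=1$. We have
\begin{equation}\label{eq:blocks}
\sC_\lambda=\sE^{\lambda-p_r}\,b_r\,\sE^{p_r-p_{r-1}}\cdots b_1\,\sE^{p_1},
\end{equation}
where $b_a$ is the composite of the operators $1-\sQ_\beta$, $\beta\in\Psi_a$, applied in order. Every factor descends to $M_J$, by Lemma~\ref{lem:descend} and because $p_a\in\Lambda_J\otimes\bR$.

Fix $a$, and write $p,\Psi,b$ for $p_a,\Psi_a,b_a$. Let $b'$ be the composite in the reverse order. For $x,y\in W_\af$, the entry $b(x,y)$ is $(-1)^{\ell(y)-\ell(x)}$ times the number of lifted paths from $x$ to $y$ with increasing labels in $\Psi$. Likewise $b'$ counts paths with decreasing labels. Put
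\[
\mu(x,\bar y)=\sum_{y\in\bar y}b(x,y).
\]
This depends only on $\bar x$ and $\bar y$. Let $\nu(x,\bar y)$ be the same sum restricted to those $y$ with $\ell(y)-\ell(x)=\ell(\bar y)-\ell(\bar x)$ and $b'(x,y)\ne0$. It suffices to prove that $\mu=\nu$. Indeed, we can then replace each $\mu$ by $\nu$ in \eqref{eq:blocks}, taking for $x$ the endpoint of the preceding piece.

\emph{A recursion.} Let $i$ be a descent of $\bar y$, and hence of every $y\in\bar y$. Put $\gamma=\gamma_i(x)$. Write $[\,\cdot\,]$ for the truth value of a condition. We claim that
\begin{equation}\label{eq:rec}
\begin{aligned}
b(x,y)&=[\gamma<0]\,b(s_ix,s_iy)-[\gamma\in\Psi\cup\Delta_J^-]\,b(x,s_iy),\\
b'(x,y)&=[\gamma<0]\,b'(s_ix,s_iy)-[\gamma\in\Psi\cup\Delta_J^+]\,b'(x,s_iy).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:wall}, $b$ intertwines the operators $\sE^ps_i^\fa\sE^{-p}$ for the alcoves at $p$ in the directions $-\lambda+\eta$ and $\lambda+\eta$. Let $f^-$ and $f^+$ be their exponents \eqref{eq:f}. At $t=0$ these operators send $\cS^x$ to $u^{f^\mp(x)}\cS^x+[\gamma<0](1-u)\cS^{s_ix}$. Comparing the coefficients of $\cS^{s_iy}$ gives
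\[
(1-u)\big(b(x,y)-[\gamma<0]\,b(s_ix,s_iy)\big)=\big(u^{f^-(x)}-u^{f^+(s_iy)}\big)\,b(x,s_iy).
\]
Suppose that $b(x,s_iy)\ne0$. Then $\pair{xp}{\alpha_i^\vee}$ and $\pair{s_iyp}{\alpha_i^\vee}$ are congruent modulo $\bZ$. If they are not integers, the two exponents agree and $\gamma\notin\Psi\cup\Delta_J$. If they are integers, then $\gamma_i(s_iy)\in\Psi$, so $f^+(s_iy)=0$; moreover $f^-(x)=[\gamma\in\Psi\cup\Delta_J^-]$. This proves the first identity. The second follows on replacing $\eta$ by $-\eta$.

\emph{The induction.} We use induction on $\ell(\bar y)-\ell(\bar x)$; both sums vanish if it is negative. Suppose that $\bar x$ and $\bar y$ have the same finite part. For a contributing path, $\hat r_A$ fixes $p$ and has linear part in $W_J$, so it lies in $W_J$. By Lemma~\ref{lem:fold} the path is empty, and $\mu=\nu$. Otherwise, we apply \eqref{eq:rec} to descents $i$ of $\bar y$.

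\emph{Case} 1: $\gamma\in\Delta^-\setminus\Delta_J$, that is, $i$ is a descent of $\bar x$. Both $\mu$ and $\nu$ are unchanged on passing to $(s_ix,s_i\bar y)$. By Lemma~\ref{lem:length}(3), finitely many such moves bring us to one of the cases below.

\emph{Case} 2: $\gamma\in\Psi$. Then $\mu(x,\bar y)=-\mu(x,s_i\bar y)$ and $\nu(x,\bar y)=-\nu(x,s_i\bar y)$, and the induction hypothesis applies.

\emph{Case} 3: $\gamma\in\Delta^+\setminus\Psi$. Then $b(x,y)=0$ for all $y\in\bar y$, so $\mu=\nu=0$.

\emph{Case} 4: $\gamma\in\Delta_J^-$. Since $s_i\bar x=\bar x$, we get $\mu(x,\bar y)=\mu(s_ix,s_i\bar y)-\mu(x,s_i\bar y)=0$. Let $y$ satisfy the length condition in $\nu$. A path from $s_ix$ to $s_iy$ would have $\ell(\bar y)-\ell(\bar x)$ steps, but would raise the length in $\cW_J$ by one less. Lemma~\ref{lem:length}(2) excludes this for labels in $\Psi$. So $b'(x,y)=b'(s_ix,s_iy)=0$, and $\nu=0$.
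\end{proof}

\appendix

\section{The ring structure}\label{app:ring}

We prove Proposition~\ref{prop:ring} by adapting the degeneration argument of \cite{Gi2}. The stacks of genus zero stable maps to a homogeneous space are smooth and proper, with projective coarse spaces and normal crossing boundary \cite{FP}. A bijective morphism preserves the class in the Grothendieck group. By Lemma~\ref{lem:mc}(1), we may therefore identify boundary strata with fiber products of coarse spaces.

Let $E=\sum_aE_a$ be a normal crossing divisor on such a stack, with each $E_a$ smooth, and put $u_a=[\cO(-E_a)]$. Let $E_\Sigma^\circ$ be the locus lying on exactly the $E_a$ with $a\in\Sigma$. By Lemma~\ref{lem:mc}(2), the conormal sequence, and inclusion--exclusion, $\MC(E_\Sigma^\circ)$ is the push-forward of
\begin{equation}\label{eq:strata}
\lambda_{-t}\Omega\cdot\prod_{a\in\Sigma}\frac{1-u_a}{1-tu_a}\prod_{a\notin\Sigma}\frac{(1-t)u_a}{1-tu_a}.
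\end{equation}
We also have
\begin{equation}\label{eq:log}
\lambda_{-t}\Omega(\log E)=\lambda_{-t}\Omega\cdot\prod_a\frac{1-t}{1-tu_a},\qquad \frac{1-t}{1-tu_a}=\frac{(1-t)u_a}{1-tu_a}+(1-t)\frac{1-u_a}{1-tu_a}.
\end{equation}
The divisors used below are indexed by the markings and the degree on one side of a node. They are smooth, because stability allows at most one node of each such kind.

\emph{Step} 1. For $n=2,3$, let $M^\circ_{n,d}\subset\overline M_{0,n}(X,d)$ be the locus where all markings lie on one component. Put
\[
N=\sum_{d>0}Q^d\langle M_{2,d}^\circ\rangle,\qquad \Theta=1+(t-1)N,\qquad \mathsf m=\sum_dQ^d\langle M_{3,d}^\circ\rangle.
\]
By \eqref{eq:strata} and \eqref{eq:log}, the product $a\circ b$ is a sum over the strata of $D_1+D_2+D_3$ which avoid $D_3$. Each stratum is weighted by $1-t$ to the power of its codimension. It is obtained from some $M^\circ_{3,d}$ by attaching chains of spaces $M^\circ_{2,d'}$ at the first two markings. Since $\Theta^{-1}=\sum_n(1-t)^nN^n$, property (P2) gives
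\begin{equation}\label{eq:prod}
a\circ b=\mathsf m(\Theta^{-1}a,\Theta^{-1}b).
\end{equation}
A $G$-equivariant map to $X$ is Zariski locally trivial. So $\Theta(1)$, $F_0(1)$, and $\mathsf m(1,1)$ are scalars, by Lemma~\ref{lem:mc}(1). Hence $\kappa$ is a scalar, and $\kappa\equiv1$ modulo $Q$.

\emph{Step} 2. A stable map to $X\times\bP^1$ of degree $(d,1)$ consists of a main component, which is the graph of a map $f$, and of tails lying in fibers. Multiply the Pl\"ucker coordinates of $f$ by polynomials vanishing at the tails, with multiplicities given by their degrees. This defines a morphism to $\bP_d$ \cite[\S11, Main Lemma]{Gi1}. Let $\mathcal G_d$ be the coarse locus with no tail over $0$ or $\infty$, and put $\Theta_\lambda=\sum_dQ^d\langle\mathcal G_d,\cO(\lambda)\rangle$.

For $d>0$, the fibers of $\mathcal G_d\to M^\circ_{2,d}$ are $\bC^*$-orbits with finite stabilizers. Piecewise this map is a product with $\bC^*$, so $\Theta_0=\Theta$.

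Let $\mathcal T_{d'}\subset\mathcal G_{d'}$ be the locus where $f$ is constant with value $eP_J$. Stratify $\Mor_{d-d'}\times\mathcal T_{d'}$ so that, on each piece, the values of $f$ at the attaching points lie in one translate of the big cell. Choose a section $g$ of $G\to X$ over that translate. Move the tail at $z$ by $g(f(z))$ and attach it to the graph of $f$. This gives injective morphisms whose images partition $\mathcal G_d$. The resulting maps to $\bP_d$ are given by multiplication of polynomials, under which $\cO(\lambda)$ pulls back to an external product. By Lemma~\ref{lem:mc}(1), we may let $T$ act trivially on $\mathcal T_{d'}$. It follows that $\Theta_\lambda$ is an invertible scalar times $F_\lambda$.

\emph{Step} 3. Let $\mathcal F\subset\overline{\mathcal M}_{0,3}(X\times\bP^1,(d,1))$ be the substack where markings $1$ and $3$ lie over $0$ and $\infty$. By $PGL_2$-homogeneity, it is smooth with normal crossing boundary. The position of marking $2$ gives a map $\mathcal F\to\bP^1$. Its fiber over $0$ is the reduced divisor $E=\sum_{d'}E_{d'}$, where on $E_{d'}$ a node cuts off a subcurve of degree $(d',0)$ carrying markings $1$ and $2$.

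Let $D$ be the divisor on which a node cuts off a subcurve lying in a fiber and carrying exactly one marking. Put $\omega=\lambda_{-t}\Omega(\log D)\cdot\cO(-D)$. By \eqref{eq:strata} and \eqref{eq:log}, the sum $\sum_{\Sigma\ne\emptyset}(1-t)^{|\Sigma|}\MC(E_\Sigma^\circ\setminus D)$ is the push-forward of
\[
\omega\cdot\Big(1-\prod_{d'}u_{d'}\Big)\prod_{d'}\frac{1-t}{1-tu_{d'}}=\omega\cdot[\cO_{\mathcal F_1}].
\]
Here $\mathcal F_1$ is the fiber over $1$; it is linearly equivalent to $E$, and each $u_{d'}$ is trivial on it. The fiber over $\infty$ gives the same result.

On $E_\Sigma^\circ\setminus D$, a three-pointed component is joined to the main component by a chain of $|\Sigma|-1$ two-pointed components. The bundle $\cO(\lambda)$ is pulled back from the factor containing the main component. Equating the contributions of the two fibers, we get
\[
\Theta_\lambda\Theta^{-1}\,\mathsf m(a,b)=\mathsf m(\Theta^{-1}\Theta_\lambda a,\,b).
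\]
By \eqref{eq:prod} and Step~2, the operator $\phi_\lambda=F_\lambda F_0^{-1}$ therefore satisfies $\phi_\lambda(a\circ b)=(\phi_\lambda a)\circ b$.

\emph{Step} 4. The product $\circ$ is commutative by its definition. Let $\cO(\lambda)$ be ample. Modulo $Q$, the operator $\phi_\lambda$ has the distinct eigenvalues $\be^{-w\lambda}$, $w\in W^J$. Over the ring of power series in $Q$ with coefficients in the fraction field of $R(T)[\![t]\!]$, it has an eigenbasis $\{\varepsilon_w\}$ with distinct eigenvalues. By Step~3, $\varepsilon_w\circ\varepsilon_{w'}$ lies in the eigenlines of both factors. So $\circ$ is diagonal in this basis, and is associative.

The operator $b\mapsto1\circ b$ is invertible, and $1\circ(1\circ b)=\kappa\,(1\circ b)$. Hence $1\circ b=\kappa b$, which proves (1). For any $\lambda\in\Lambda_J$, Step~3 gives $\phi_\lambda b=\phi_\lambda(1)\star b$, which proves (2). An operator $\phi$ as in (3) is diagonal in the basis $\{\varepsilon_w\}$, so $\phi b=\phi(1)\star b$. \qed

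\section{Xu's conjecture in type $A$}

Let $W=S_n$. The set $K$ cuts the positions $1,\dots,n$ into consecutive intervals, which we call \emph{blocks}. Fix $k\in K$, and consider the labels $(i,j)$ with $i\le k<j$. Put $(i,j)\vartriangleleft(i',j')$ if $j>j'$, or if $j=j'$ and $i<i'$. For $w\in W^J$, let $\mathcal X(w)$ be the set of paths $\mathbf p$ from $w$ in $\QB(W)$, including the empty one, which use these labels and satisfy the following conditions.
\begin{enumerate}
\item[(X1)] The labels increase for $\vartriangleleft$.
\item[(X2)] If $\mathbf p$ leaves a vertex $g$ by the edge $(i,j)$, then no edge leaving $g$ has label $(i,j')$ with $j'>j$ in the block of $j$, or label $(i',j)$ with $i'<i$ in the block of $i$.
\item[(X3)] If two labels of $\mathbf p$ share one index, then their other indices lie in different blocks.
\end{enumerate}
Let $|\mathbf p|$ be the length of $\mathbf p$, and $\dn(\mathbf p)$ the sum of the coroots of its quantum edges.

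\begin{thm}\label{thm:xu}
The following cancellation-free formula holds in $QK_T(G/P_J)$:
\[
[\cO(-\vpi_k)]\star[\cO^w]=\be^{w\vpi_k}\sum_{\mathbf p\in\mathcal X(w)}(-1)^{|\mathbf p|}Q^{[\dn(\mathbf p)]}[\cO^{\mcr{\wend(\mathbf p)}}].
\]
\end{thm}

Non-equivariantly we have $[\cO^{s_k}]=1-[\cO(-\vpi_k)]$, and the theorem becomes the conjecture in \cite[Appendix~B]{KLNS}.

\begin{proof}
Apply Theorem~\ref{thm:zero} with $\lambda=\vpi_k$ and $p_0$ generic. All hyperplanes of $\Gamma$ contain $\vpi_k$, so $\wt(w,A)=-w\vpi_k$. Each $\Psi_a$ is the set of labels joining one pair of blocks. The chain $\Gamma$ agrees with $\vartriangleleft$ on labels which share an index. For disjoint labels the maps $\sigma_\beta$ commute. As each of them raises the length, exchanging two consecutive disjoint labels takes paths to paths. So the admissible subsets correspond to the paths satisfying (X1), with the same labels and the same endpoint in $W_\af$. It remains to match tightness with (X2) and reversibility with (X3).

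For $x=g\tau_\xi$, put $\tilde g(r)=g(r)+n\xi_r$, where $\xi_r$ is now the $r$-th standard coordinate. Then $n_{(r,s)}(x)=\lceil(\tilde g(r)-\tilde g(s))/n\rceil$ for $r<s$. View values as points on the circle $\bZ/n\bZ$. The map $\sigma_{(i,j)}$ moves $\tilde g(i)$ forward, and $\tilde g(j)$ backward, along the arc from $g(i)$ to $g(j)$. Number the blocks in order, and let $c(r)$ be the number of the block of $r$. By \eqref{eq:length}, the step raises $\ell(\bar x)$ by
\[
1+\sum_r\big(\sgn(c(r)-c(i))+\sgn(c(j)-c(r))\big),
\]
where $r$ runs over the positions with $g(r)$ in the open arc. For $J=\emptyset$ this is the known criterion: the step is an edge exactly when no such $r$ satisfies $i<r<j$. In general, it raises $\ell(\bar x)$ by one exactly when no such $r$ satisfies $c(i)\le c(r)\le c(j)$.

Let $(i,j)$ be an edge leaving $g$. Suppose that some $j'>j$ in the block of $j$ has its value in the arc. For the least such $j'$, the label $(i,j')$ is an edge leaving $g$. Conversely, if $(i,j')$ is an edge with $j'>j$, then $g(j)$ is outside the arc from $g(i)$ to $g(j')$, so $g(j')$ lies in the original arc. The argument for $i'<i$ is symmetric. Thus (X2) is equivalent to tightness.

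Now assume tightness. Condition (X3) says that the labels used from each $\Psi_a$ are pairwise disjoint. This implies reversibility, by the commutation above. Conversely, consider a piece $\Pi_a$ and a path with the same lifted endpoints and reversely ordered labels in $\Psi_a$. Let $C$ and $C'$ be the two blocks involved, with $C$ on the left. Both paths are tight. So each step exchanges a position of $C$ with the position of $C'$ that immediately follows it, in the cyclic order of the values on $C\cup C'$.

Fix $i\in C$. Each step involving $i$ advances its value to the next one in the fixed set of values on $C\cup C'$. There are at most $|C'|<|C\cup C'|$ such steps, so their number is determined by the endpoints. The other steps do not change the cyclic order of $\{i\}\cup C'$. Hence $i$ meets the positions of $C'$ in an order determined by the starting point. The two paths therefore contain the same labels involving $i$, in the same order. One path is increasing and the other decreasing, so there is at most one such label. The same argument applies to each $j\in C'$, and (X3) follows.
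\end{proof}

\end{document}
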